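\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,float}
\floatstyle{ruled}
\newfloat{algo}{tbp}{lop}[section]
\floatname{algo}{Algorithm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\eps}{\varepsilon}
\newcommand{\opt}{\mathsf{opt}}
\newcommand{\ch}{\mathsf{ch}}
\newcommand{\load}{\mathsf{load}}
\newcommand{\rank}{\mathsf{rank}}
\newcommand{\RNC}{\mathsf{RNC}}
\newcommand{\NC}{\mathsf{NC}}

\title{Parallel Additive Approximation Algorithms for\\ Low-Degree Spanning Trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Sequentially, one can find a spanning tree whose maximum degree is within one of the optimum $\Delta^*$. In polylogarithmic depth, the best guarantee we know of is $O(\Delta^*\log n)$, obtained by F\"urer and Raghavachari in 1990. \emph{Must a parallel algorithm for this problem lose an amount that grows with $n$?}

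We show that it need not. We first give an $\RNC$ algorithm that finds a spanning tree of maximum degree at most $\Delta^*+3$ in $O(\log^3 n)$ depth. More generally, given a bound $b_v$ for each vertex, it either finds a spanning tree with degrees at most $b_v+3$ or certifies that the bounds are infeasible. We then add edge costs, and give an $\RNC$ algorithm whose tree costs at most $1+\eps$ times the optimum and exceeds each bound by $O(\eps^{-2}\log^2(1/\eps))$. Both algorithms resemble the slack-and-clean-up approach that Blelloch and Tangwongsan used for facility location. Every subtree proposes an edge swap at once, under slightly relaxed bounds, and a clean-up step extracts a tree from the proposals. Finally, we show that any constant additive guarantee is at least as hard to achieve in parallel as deciding bipartite perfect matching.
\end{abstract}

\section{Introduction}

Finding a spanning tree of small maximum degree is a basic problem in network design. It generalizes the Hamiltonian path problem, and it arises whenever nodes must be connected without overloading any one of them. It is also a standard example in approximation algorithms, because it is \textsf{NP}-hard and yet can be solved to within one of the optimum $\Delta^*$. F\"urer and Raghavachari~\cite{FR94} proved this by local search. Goemans~\cite{Goe06} and Singh and Lau~\cite{SL15} later obtained additive guarantees in the presence of edge costs by rounding a linear program.

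The parallel setting has lagged far behind. An early algorithm of F\"urer and Raghavachari~\cite{FR90} is in $\NC$ and returns a tree of degree $O(\Delta^*\log n)$. To our knowledge, no algorithm of polylogarithmic depth was previously known to achieve even a constant factor. In particular, none was known to find a spanning tree of constant degree in a Hamiltonian graph.

Each existing technique meets an obstacle. Local search performs polynomially many dependent swaps, and two swaps that are valid separately can disconnect the tree when performed together. The LP-based algorithms need an exact extreme point, which we do not know how to compute in parallel. Merging components in $O(\log n)$ phases parallelizes well, but the degrees incurred in different phases add up.

\subsection{Summary of Results}

Our method resembles the approach that Blelloch and Tangwongsan~\cite{BT10} developed for facility location. They relax a sequential selection rule so that many moves qualify at once. They then subselect among these moves, often by taking a maximal conflict-free family, until the moves that remain can be paid for.

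Our moves are edge swaps. In each round, every subtree of the current tree proposes a new edge by which to attach itself. The slack is that a proposal is charged only to its outer endpoint. The subselection keeps proposals whose tree paths are disjoint, and we prove that all the surviving swaps can be carried out \emph{halfway} simultaneously. Rounding the halfway point turns an excess of $d$ children at a vertex into roughly $d/2+1$. Later rounds therefore damp the errors of earlier ones, and the total error stays constant.

In Section~\ref{sec:degree}, this gives an $\RNC$ algorithm that finds a spanning tree of degree at most $\Delta^*+3$ (Theorem~\ref{thm:degree}). It also handles a separate bound $b_v$ for each vertex. In Section~\ref{sec:cost}, we add a $(1+\eps)$ slack in the edge costs and a second subselection rule. The result is a tree of cost at most $(1+\eps)\opt$ with degrees at most $b_v+O(\eps^{-2}\log^2(1/\eps))$ (Theorem~\ref{thm:cost}). Section~\ref{sec:other} treats forests and gives the reduction from bipartite matching.

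We do not match the sequential guarantee: whether $\Delta^*+1$ is achievable in $\RNC$ remains open. Our algorithms do polynomial work but are not work efficient.

\subsection{Related Work}

With costs, Ravi et al.~\cite{RMRRH93} obtained logarithmic factors in both cost and degree. K\"onemann and Ravi~\cite{KR02} obtained a constant factor in cost with degree $O(b+\log n)$, for a uniform bound $b$. Goemans~\cite{Goe06} achieved cost $\opt$ with degrees $b_v+2$, and Singh and Lau~\cite{SL15} improved the degrees to $b_v+1$. Faster sequential algorithms were given by Chekuri, Quanrud and Torres~\cite{CQT21}. In the distributed \textsf{CONGEST} model, Dinitz et al.~\cite{DHIN19} find a tree of degree $O(\Delta^*+\log n)$ in $\widetilde O(D+\sqrt n)$ rounds, where $D$ is the diameter.

Several of our ingredients come from this literature. Choosing outgoing edges for disjoint components by a matching computation is the basis of the merging algorithms~\cite{FR90,RMRRH93}. We apply it to all the nested subtrees of a spanning tree, where feasibility is a form of Brualdi's exchange theorem~\cite{Bru69}. Rounding by orienting a sparse graph and solving a matroid intersection problem is due to Goemans~\cite{Goe06}. His sparse graph is the support of an LP extreme point, whereas ours comes from the subselection. Our certificates of infeasibility are the toughness obstructions used by Win~\cite{Win89} and by F\"urer and Raghavachari~\cite{FR94}.

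\section{Preliminaries and Notation}

Let $G=(V,E)$ be a connected simple graph with $n\ge2$ vertices, and let $b_v\in\{1,\dots,n\}$ be a bound for each vertex. We write $b(W)=\sum_{w\in W}b_w$ and $x^+=\max(x,0)$. The number of components of $G-W$ is $\kappa(W)$.

All spanning trees are rooted at a fixed vertex $r$. In a spanning tree $T$, the parent of $z\ne r$ is $p(z)$, and $o_z$ is the edge between $z$ and $p(z)$. We call $z$ the \emph{tail} and $p(z)$ the \emph{head} of $o_z$. The set of descendants of $z$, including $z$, is $S_z$, and $\ch_T(v)$ is the number of children of $v$. Heads and tails are used only for accounting; forests and cycles are always undirected.

\medskip\noindent\textbf{Low-Degree Spanning Trees.}
A spanning tree is \emph{feasible} if every $v$ has degree at most $b_v$. Given costs $c\ge0$ on the edges, $\opt$ is the least cost of a feasible tree. Deleting a vertex of degree at most $b_w$ from a forest increases the number of components by at most $b_w-1$. Hence, if a feasible tree exists, every $W\subseteq V$ satisfies
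\begin{equation}\label{eq:witness}
\kappa(W)+|W|\;\le\;b(W)+1 .
\end{equation}
A set violating~\eqref{eq:witness} is called a \emph{witness}.

\medskip\noindent\textbf{Matroids.}
For an edge set $J$ in a multigraph, $\rank(J)$ is the size of a largest forest in $J$. We use the following results of Edmonds.

\begin{fact}[\cite{Edm70}]\label{fact:edmonds}
Let $H$ be a connected multigraph whose edges are partitioned into classes $E_v$, with integer capacities $a_v\ge0$.
\begin{enumerate}
\item[(a)] The largest forest with at most $a_v$ edges in each $E_v$ has size
\[\min_{J\subseteq E(H)}\Big(\rank(J)+\sum_v\min(a_v,|E_v\setminus J|)\Big).\]
\item[(b)] A vector $x\ge0$ is a convex combination of spanning trees if and only if $x(E(H))=|V(H)|-1$ and $x(J)\le\rank(J)$ for all $J$.
\item[(c)] If $x$ is a convex combination of spanning trees and $x(E_v)\le a_v$ for all $v$, then some spanning tree with at most $a_v$ edges in each $E_v$ costs at most $c(x)=\sum_ec(e)x(e)$.
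\end{enumerate}
\end{fact}

\noindent\textbf{Parallel Model.}
We use the \textsf{PRAM} with polynomial work. Transitive closure, components and minimum spanning trees take $O(\log^2n)$ depth. So do rooting a tree, listing the sets $S_z$, and extending a forest to a spanning tree. Our only other primitive is linear matroid intersection, which is solved by determinants and the isolation lemma.

\begin{fact}[\cite{MVV87,NSV94}; see also \cite{CGM92}]\label{fact:rnc}
Suppose two matroids on a common ground set are represented by totally unimodular matrices, the elements have nonnegative integer weights, and all dimensions and weights are at most $N$. A common independent set of maximum size, and of minimum weight subject to that, can be found with high probability in $O(\log^2N)$ depth and $N^{O(1)}$ work.
\end{fact}

We use this for capacitated bipartite assignment, and for finding the forests and trees of Fact~\ref{fact:edmonds}(a) and~(c). In each case, a capacity $a_v$ is represented by $a_v$ unit slots, and each edge gets one parallel copy for every slot it may occupy. The matroids involved are then graphic matroids and unit-capacity partition matroids.

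\section{Proposals and Subselection}\label{sec:tools}

This section develops two tools that both algorithms use. Fix a spanning tree $T$, with arbitrary degrees.

\begin{definition}[Territory and Proposal]
A \emph{territory} for $z\ne r$ is a set $C_z$ with $z\in C_z\subseteq S_z$. A \emph{proposal} for $z$ is an edge $e_z$ of $G$ with a \emph{tail} $t(z)\in C_z$ and a \emph{head} $h(z)\notin C_z$. A system of proposals, one for each $z\neq r$, is \emph{balanced} if each vertex $w$ is the head of at most $b_w$ of them.
\end{definition}

We treat the tree edges and the proposals as distinct edges of a multigraph, even when some are copies of the same edge of $G$. Let $N(z)$ be the set of vertices outside $C_z$ that have a neighbor in $C_z$. A balanced system amounts to assigning each $z$ to a vertex of $N(z)$, subject to the capacities $b$.

\begin{lemma}\label{lem:propose}
For any choice of territories, the following hold.
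\begin{enumerate}
\item[(a)] If $A\subseteq V\setminus\{r\}$ and $W=\bigcup_{z\in A}N(z)$ satisfy $|A|>b(W)$, then $W$ is a witness. Thus, by Hall's theorem, there is a balanced system or a witness.
\item[(b)] If $O$ is a feasible tree, there is a balanced system that uses each edge of $O$ exactly once.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix $A\subseteq V\setminus\{r\}$, and consider any subgraph of $G$ in which no edge leaves $C_z$ for any $z\in A$. If $z\in A\cup\{r\}$ belongs to this subgraph, its component is contained in $S_z$. Two distinct vertices cannot each be a descendant of the other. So the vertices of $A\cup\{r\}$ in the subgraph lie in distinct components.

For (a), apply this to $G-W$. We get $\kappa(W)+|W|\ge|A|+1\ge b(W)+2$.

For (b), delete from $O$ every edge that leaves some $C_z$ with $z\in A$. At least $|A|+1$ components remain, so at least $|A|$ edges were deleted. By Hall's theorem, each of the $n-1$ vertices $z\ne r$ can be given its own edge of $O$ leaving $C_z$. A vertex $w$ is the head of at most $\deg_O(w)\le b_w$ of these edges.
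\end{proof}

\noindent\textbf{Path subselection.}
A balanced system can be highly redundant: many nested subtrees may propose edges with the same tail, or even the same edge. For the rest of this section, suppose that $t(z)\in S_z$ and $h(z)\notin S_z$ for all $z\ne r$. Let $Q_z$ be the vertex set of the tree path from $z$ down to $t(z)$, and let $Q_r=\{r\}$. Define $Z$ to be the smallest set such that
\begin{quote}
if $z\in Z\cup\{r\}$, $p(y)\in Q_z$ and $y\notin Q_z$, then $y\in Z$.
\end{quote}
This is a reachability computation from $r$, so it takes $O(\log^2n)$ depth.

Removing $Q_z$ from $S_z$ leaves exactly the subtrees $S_y$ named in the rule. By induction, the paths $Q_z$ for $z\in Z\cup\{r\}$ partition $V$. In the terminology of~\cite{BT10}, $Z$ is a maximal $U$-dominator set of the bipartite graph that joins each proposal to the vertices of its path. Note that every vertex has at most one child outside $Z$, namely the next vertex on its own path.

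Let $K=\{o_y:y\notin Z\cup\{r\}\}$ be the set of edges on these paths. Form a multigraph $H$ on the nodes $Z\cup\{r\}$ by contracting each $Q_z$ to the node $z$ and keeping the edges $o_z$ and $e_z$ for each $z\in Z$. We say that $z$ \emph{owns} these two edges. Then $H$ is connected, has no loops, and has $2|Z|$ edges. Adding $K$ to any spanning tree of $H$ gives a spanning tree of $G$.

\begin{lemma}\label{lem:half}
Every edge set $J$ of $H$ has $\rank(J)\ge|J|/2$. Consequently, the vector that equals $\frac12$ on every edge of $H$ is a convex combination of spanning trees of $H$.
\end{lemma}

\begin{proof}
We show that a nonempty node set $U$ spans at most $2|U|-2$ edges. Summing over the components of $J$ then gives the first statement, and Fact~\ref{fact:edmonds}(b) gives the second.

Every edge inside $U$ is owned by a node of $U$. If $r\in U$ we are done, because $r$ owns no edges. Otherwise, it suffices to find two edges that are owned by nodes of $U$ and leave $U$.

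Call $z\in U$ \emph{topmost} if no proper ancestor of $z$ in $T$ belongs to $U$. The path containing $p(z)$ starts at a proper ancestor of $z$, so $o_z$ leaves $U$ whenever $z$ is topmost. This settles the case of two or more topmost nodes. If $z$ is the only topmost node, then $Q_y\subseteq S_z$ for all $y\in U$. Since $h(z)\notin S_z$, both $o_z$ and $e_z$ leave $U$.
\end{proof}

\section{Minimum Degree: Local Search}\label{sec:degree}

A sequential local search relieves an overloaded vertex by detaching a subtree from it and reattaching that subtree elsewhere. It must first make room at both ends of the new edge, which leads to long chains of dependent swaps. Algorithm~\ref{alg:degree} controls only the heads. It relies on the subselection to limit the damage at the tails, and on later rounds to absorb that damage. Define
\[a_r=b_r,\qquad a_v=b_v+1\quad\text{for }v\ne r .\]

\begin{algo}[H]
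Start with any spanning tree $T$, and perform $\lceil\log_2n\rceil$ rounds of the following steps.
\begin{enumerate}
\item \textbf{Propose.} With territories $C_z=S_z$, compute a balanced system of proposals. If there is none, output the witness of Lemma~\ref{lem:propose}(a) and stop.
\item \textbf{Subselect.} Compute $Z$, $K$ and $H$ as in Section~\ref{sec:tools}.
\item \textbf{Clean up.} Compute a largest forest $I$ of $H$ in which each $v\in V$ is the head of at most $a_v$ edges. Here heads are the original vertices, before contraction.
\item Extend $I$ arbitrarily to a spanning tree $I'$ of $H$, and replace $T$ by $T'=K\cup I'$.
\end{enumerate}
\caption{Parallel local search for a low-degree spanning tree.}\label{alg:degree}
\end{algo}

\subsection{Analysis}

We measure progress by the total excess
\[
\Phi(T)=(\deg_T(r)-b_r)^++\sum_{v\ne r}(\deg_T(v)-b_v-3)^+
=\sum_{v\in V}\big(\ch_T(v)+b_v-2a_v\big)^+ .
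\]
The first claim shows that step 4 has few edges to add.

\begin{claim}\label{claim:forest}
$|I'\setminus I|\le\Phi(T)/2$.
\end{claim}

\begin{proof}
Let $E_v$ be the set of edges of $H$ with head $v$, and let $\phi_v=(\ch_T(v)+b_v-2a_v)^+$. The set $E_v$ contains at most $\ch_T(v)$ tree edges and at most $b_v$ proposals, so $|E_v|\le2a_v+\phi_v$. Hence, for every $J\subseteq E(H)$,
\[\min(a_v,|E_v\setminus J|)\;\ge\;\tfrac12|E_v\setminus J|-\tfrac12\phi_v .\]
Combining this with Lemma~\ref{lem:half}, we get
\[
\rank(J)+\sum_v\min(a_v,|E_v\setminus J|)\;\ge\;\tfrac12|E(H)|-\tfrac12\Phi(T)\;=\;|Z|-\tfrac12\Phi(T).
\]
By Fact~\ref{fact:edmonds}(a), $|I|\ge|Z|-\Phi(T)/2$. The claim follows because $|I'|=|Z|$.
\end{proof}

Next we bound the degree that step 3 does not control. Let $\load(v)$ be the number of edges of $I'$ with head $v$.

\begin{claim}\label{claim:degree}
We have $\deg_{T'}(r)=\load(r)$, and $\deg_{T'}(v)\le\load(v)+2$ for $v\ne r$.
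\end{claim}

\begin{proof}
The root is not a tail and meets no edge of $K$. Any other vertex $v$ lies on exactly one path $Q_z$ with $z\in Z$. Only two edges of $T'$ at $v$ can go uncounted by $\load(v)$. One is $o_v$. The other is the next edge down $Q_z$ if $v\ne t(z)$, and is $e_z$ if $v=t(z)$.
\end{proof}

\begin{lemma}\label{lem:halve}
$\Phi(T')\le\Phi(T)/2$.
\end{lemma}

\begin{proof}
By Claim~\ref{claim:degree}, $\Phi(T')\le\sum_v(\load(v)-a_v)^+$. The forest $I$ respects the capacities $a_v$, and each edge of $I'\setminus I$ has a single head. So this sum is at most $|I'\setminus I|$, and Claim~\ref{claim:forest} applies.
\end{proof}

\paragraph{Bounding the number of rounds.}
Initially $\Phi(T)\le\sum_v\ch_T(v)=n-1$. Since $\Phi$ is a nonnegative integer, Lemma~\ref{lem:halve} shows that it is zero after $\lceil\log_2n\rceil$ rounds.

\paragraph{Running time analysis.}
Steps 1 and 3 each make one call to Fact~\ref{fact:rnc}. If the maximum assignment in step 1 leaves some $z$ unassigned, then the proposers reachable from $z$ by alternating paths form a set $A$ as in Lemma~\ref{lem:propose}(a). This set and the remaining steps require only transitive closure and spanning-tree computations. A round therefore takes $O(\log^2n)$ depth.

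To approximate $\Delta^*$, run the algorithm in parallel with each uniform bound $b=1,\dots,n-1$, and return the tree of least maximum degree. The run with $b=\Delta^*$ cannot produce a witness, so it produces a tree. We have proved the following theorem.

\begin{theorem}\label{thm:degree}
There is an $\RNC$ algorithm of depth $O(\log^3n)$ that, given $G$, bounds $b$ and a root $r$, returns either a witness that no feasible tree exists, or a spanning tree with $\deg(v)\le b_v+3$ for all $v$ and $\deg(r)\le b_r$. In particular, a spanning tree of maximum degree at most $\Delta^*+3$ can be found in $\RNC$.
\end{theorem}

\noindent\emph{Remarks.} Either output can be verified in $\NC$, so the algorithm can be made Las Vegas. Randomness enters only through Fact~\ref{fact:rnc}, so any deterministic parallel algorithm for that primitive derandomizes ours.

\section{Minimum Cost: Local Search with Cost Levels}\label{sec:cost}

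We now add edge costs, and assume that a feasible tree exists. By Lemma~\ref{lem:propose}(b), the cheapest balanced system costs at most $\opt$. If every swap could be carried out to the same extent, the cost would therefore stay at most $\opt$. The difficulty is that the subselection may discard exactly the swaps that save money.

To prevent this, each vertex marks a few of its most expensive child edges. The unmarked edges are handled as before, and those whose swaps are discarded are now relatively cheap. The marked edges are too few to matter for the degrees, so we can give them smaller territories, chosen to make their savings add up.

\medskip\noindent\textbf{Preprocessing.}
Assume that $\eps\le1/8$ and that $1/\eps$ is an integer. We guess the largest edge cost $\mu$ in an optimal tree, trying all values in parallel, and delete the edges that cost more. We replace each remaining cost $c(e)$ by $1+\lfloor nc(e)/(\eps\mu)\rfloor$, or by $1$ if $\mu=0$. For $\mu>0$, measured in units of $\eps\mu/n$, this raises the cost of every spanning tree by an amount between $0$ and $\eps\mu\le\eps\cdot\opt$. At the loss of a factor $1+\eps$, we may thus assume that the costs are integers in $[1,1+n/\eps]$. Until the final theorem, $c$ and $\opt$ refer to these costs.

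\medskip\noindent\textbf{Main Algorithm.}
Let $L=\lceil\log_{1+\eps}(1/\eps)\rceil$ and $\gamma=1/(2L+2)$. Then $(1+\eps)^{-L}\le\eps$ and $L\ge1/\eps$. In the current tree, the \emph{level} of $z\ne r$ is $\ell_z=\lfloor\log_{1+\eps}c(o_z)\rfloor$. We put $\theta_z=(1+\eps)^{\ell_z}$, so that $(1-\eps)c(o_z)\le\theta_z\le c(o_z)$.

\begin{algo}[H]
Start with a minimum spanning tree $T$, and perform $\lceil\gamma^{-1}\ln n\rceil$ rounds of the following steps.
\begin{enumerate}
\item \textbf{Mark.} Each vertex marks its $L$ children of highest level, or all its children if it has fewer. Let $F_\ell$ be $T$ without the edges $o_y$ for which $y$ is marked and $\ell_y\ge\ell$.
\item \textbf{Propose.} If $z$ is unmarked, let $C_z=S_z$. If $z$ is marked, let $C_z$ be its component in $F_{\ell_z}$. Compute a balanced system of minimum total cost.
\item \textbf{Subselect.}
\begin{enumerate}
\item Run path subselection, with the proposal of each marked $z$ temporarily replaced by a copy of $o_z$. Let $Y_0$ be the set of unmarked members of $Z$.
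\item Among marked vertices with the same tail $t(z)$ and the same value of $\ell_z\bmod L$, keep the one of highest level. Let $Y_1$ be the set of vertices kept.
\end{enumerate}
\item \textbf{Clean up.} In the multigraph $T\cup\{e_z:z\in Y_0\cup Y_1\}$, compute a cheapest spanning tree $T'$ in which each $v$ is the head of at most
\[a_v=\big\lceil(1-\gamma)\ch_T(v)+\gamma b_v+\tfrac12\big\rceil\]
edges. Replace $T$ by $T'$.
\end{enumerate}
\caption{Parallel local search for a cheap low-degree spanning tree.}\label{alg:cost}
\end{algo}

A marked vertex $z$ is the top vertex of its component in $F_{\ell_z}$. So $C_z\subseteq S_z$, and marked vertices of the same level have disjoint territories. In particular, there are no ties in step 3(b).

\subsection{Analysis}

We show that step 4 has a cheap fractional solution. The first claim says that the subselection discards little.

\begin{claim}\label{claim:kept}
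$\sum_{z\in Y_0\cup Y_1}\theta_z\ge(1-2\eps)\sum_{z\ne r}\theta_z$.
\end{claim}

\begin{proof}
Each vertex has at most one unmarked child $z$ outside $Y_0$. Such a child has $L$ marked siblings $y$ with $\theta_y\ge\theta_z$. The discarded unmarked vertices therefore account for at most a $1/L\le\eps$ fraction of the total.

Now list the marked vertices with a given tail and a given residue in decreasing order of level. Consecutive levels differ by at least $L$, so each discarded $\theta_z$ is at most $\eps$ times its predecessor in the list. These vertices account for at most another $\eps$ fraction.
\end{proof}

The next claim recovers the savings of the marked swaps.

\begin{claim}\label{claim:groups}
The set $Y_1$ can be partitioned into groups $P_1,\dots,P_{2L}$, some possibly empty, such that a minimum spanning tree $T_g$ of $T\cup\{e_z:z\in P_g\}$ satisfies
\[c(T)-c(T_g)\;\ge\;\sum_{z\in P_g}\big((1-\eps)\theta_z-c(e_z)\big).\]
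\end{claim}

\begin{proof}
Fix a level $\ell$, and contract the components of $F_\ell$. The proposals of the level-$\ell$ members of $Y_1$ form a loopless multigraph in which each node is the tail of at most one edge. Each connected component of this multigraph has at most one cycle. Color one edge of every cycle red and all the other edges blue. Then $F_\ell$ together with either color class is a forest. Group the members of $Y_1$ by color and by level modulo $L$.

Fix a group $P_g$. For $s\ge0$, let $k(s)$ be the number of components formed on $V$ by the edges of $T$ of cost at most $s$. Let $k_g(s)\le k(s)$ be the corresponding number for $T\cup\{e_z:z\in P_g\}$. By Kruskal's algorithm,
\[c(T)-c(T_g)=\int_0^\infty\big(k(s)-k_g(s)\big)\,ds .\]
For each level $\ell$ that occurs in $P_g$, consider the interval $\big[\eps(1+\eps)^\ell,(1+\eps)^\ell\big)$. These intervals are disjoint, because the levels differ by at least $L$. If $s$ lies in the interval for $\ell$, then every edge of $T$ of cost at most $s$ belongs to $F_\ell$. The forest property therefore gives
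\[k(s)-k_g(s)\;\ge\;|\{z\in P_g:\ell_z=\ell,\ c(e_z)\le s\}| .\]
Thus each $z\in P_g$ contributes at least $\theta_z-\max(\eps\theta_z,c(e_z))\ge(1-\eps)\theta_z-c(e_z)$ to the integral.
\end{proof}

\begin{lemma}\label{lem:cost}
The tree $T'$ in step 4 exists, and
\[c(T')\;\le\;c(T)-\gamma\big((1-4\eps)c(T)-\opt\big).\]
\end{lemma}

\begin{proof}
Identify edges and trees with their indicator vectors. Apply Lemma~\ref{lem:half} to the path subselection of step 3(a), add back $K$, and merge each temporary copy of $o_z$ with $o_z$. This shows that
\[x_0=T+\tfrac12\sum_{z\in Y_0}(e_z-o_z)\]
is a convex combination of spanning trees. Since $2\gamma+2L\gamma=1$, so is
\[x=2\gamma x_0+\gamma\sum_{g=1}^{2L}T_g .\]

We first check the capacities. Every proposal has $x(e_z)\le\gamma$, and every $z\in Y_0$ has $x(o_z)\le1-\gamma$. A vertex $v$ has at most $L+1$ children outside $Y_0$. Hence the total $x$-value of the edges with head $v$ is at most
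\[(1-\gamma)\ch_T(v)+\gamma(L+1)+\gamma b_v\;\le\;a_v .\]
By Fact~\ref{fact:edmonds}(c), $T'$ exists and $c(T')\le c(x)$.

For the cost, Claim~\ref{claim:groups} and the bound $c(o_z)\ge\theta_z$ give
\[
c(T)-c(x)\;\ge\;\gamma\sum_{z\in Y_0\cup Y_1}\big((1-\eps)\theta_z-c(e_z)\big).
\]
By Lemma~\ref{lem:propose}(b), the proposals cost at most $\opt$ in total. By Claim~\ref{claim:kept}, the terms $(1-\eps)\theta_z$ sum to at least $(1-\eps)^2(1-2\eps)c(T)\ge(1-4\eps)c(T)$.
\end{proof}

\begin{lemma}\label{lem:costdegree}
Let $d(T)=\max_v(\ch_T(v)-b_v)$. Then $d(T')\le(1-\gamma)d(T)+L+\frac52$.
\end{lemma}

\begin{proof}
A vertex $v\ne r$ is the tail of $o_v$, of at most one proposal from $Y_0$, and of at most $L$ proposals from $Y_1$. So $\deg_{T'}(v)\le a_v+L+2$, and hence $\ch_{T'}(v)\le a_v+L+1$. The latter bound also holds for $r$, which is not a tail. Finally, $a_v\le b_v+(1-\gamma)d(T)+\frac32$.
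\end{proof}

\paragraph{Bounding the number of rounds.}
Let $d_\infty=(L+\frac52)/\gamma=(2L+5)(L+1)$. Lemma~\ref{lem:costdegree} says that $d(T')-d_\infty\le(1-\gamma)(d(T)-d_\infty)$. Initially $d(T)<n$, so after $\lceil\gamma^{-1}\ln n\rceil$ rounds we have $d(T)<d_\infty+1$. By integrality, every degree is then at most $b_v+d_\infty+1$.

The initial tree costs at most $\opt$. The bound in Lemma~\ref{lem:cost} is increasing in $c(T)$ and has fixed point $\opt/(1-4\eps)$. Hence $c(T)\le\opt/(1-4\eps)$ in every round.

\paragraph{Running time analysis.}
In step 2, the cost of assigning $z$ to $w$ is that of the cheapest edge between $C_z$ and $w$. Steps 2 and 4 are thus calls to Fact~\ref{fact:rnc} with weights $O(n/\eps)$, and a round takes $O(\log^2(n/\eps))$ depth. We discard any guess of $\mu$ for which the graph is disconnected or a step fails. Among the remaining outputs that meet the degree guarantee, we return the cheapest. Its original cost is at most $(1+\eps)/(1-4\eps)\le1+10\eps$ times the optimum. Since $L=O(\eps^{-1}\log(1/\eps))$, rescaling $\eps$ gives the following theorem.

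\begin{theorem}\label{thm:cost}
Let $0<\eps\le1/2$, and suppose that a feasible tree exists. A spanning tree of cost at most $(1+\eps)\opt$ with
\[\deg(v)\le b_v+O\big(\eps^{-2}\log^2(1/\eps)\big)\quad\text{for all }v\]
can be found with high probability in $O\big(\eps^{-1}\log(1/\eps)\log^3(n/\eps)\big)$ depth and $(n/\eps)^{O(1)}$ work. For fixed $\eps$, this is an $\RNC$ algorithm with constant additive error in the degrees.
\end{theorem}

\section{Other Results}\label{sec:other}

\subsection{Low-Degree Forests}

When the bounds are infeasible, one may instead ask for the largest forest that respects them. Suppose that this forest, taken to span $V$, has $j$ components. Add a new root $r$ adjacent to every vertex, and set $b_r=j$.

The new instance has no witness. If $r\notin W$, then $\kappa(W)=1$. If $r\in W$, then
\[\kappa(W)\le j+\sum_{w\in W\setminus\{r\}}(b_w-1)=b(W)-|W|+1 .\]
Theorem~\ref{thm:degree} therefore returns a tree with $\deg(r)\le j$, and deleting $r$ leaves at most $j$ components. Trying all values of $j$ in parallel proves the following.

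\begin{theorem}
There is an $\RNC$ algorithm that finds a forest with degrees at most $b_v+3$ and at least as many edges as any forest with degrees at most $b_v$.
\end{theorem}

\subsection{Bipartite Matching Is Necessary}

Our algorithms solve matching problems exactly, and one might hope to do without this. Fix an integer $q\ge0$. Let $B$ be a bipartite graph with sides $P$ and $R$, each of size $m$, and with no isolated vertices. Build $G$ by replacing each vertex of $P$ with $k=(q+2)m$ copies that have the same neighbors, and adding a vertex $r$ adjacent to all of $R$.

If $B$ has a perfect matching, attach the copies of each vertex to its partner, and attach $R$ to $r$. This shows that $\Delta^*\le k+1$. Otherwise, by Hall's theorem, some $A\subseteq P$ has only $m'<|A|$ neighbors. Every spanning tree has at least $k|A|$ edges between the copies of $A$ and these neighbors, so
\[\Delta^*\ge k(m'+1)/m'\ge k+q+2 .\]
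A spanning tree of maximum degree at most $\Delta^*+q$ distinguishes the two cases.

\begin{theorem}
For every constant $q$, deciding bipartite perfect matching reduces in $\NC$ to finding a spanning tree of maximum degree at most $\Delta^*+q$.
\end{theorem}

\section{Conclusion}

We have shown that low-degree spanning trees can be approximated in polylogarithmic depth with constant additive error, and that this remains true when the cost must be within a factor $1+\eps$ of optimal. It is open whether the error can be lowered from three to one, whether the cost can be kept at exactly $\opt$, and whether the method extends to Steiner trees.

\end{document}
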